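\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{{\rm Mat}}

\begin{document}

\title{Multimagic Squares by Comparing Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
\noindent We give a short proof of the theorem of Derksen, Eggermont and van den Essen that normal $n$-multimagic squares exist for every $n$, including their explicit formula. It uses only the pigeonhole principle and the bound on the number of roots of a polynomial. The same argument gives an explicit formula for perfect multimagic hypercubes. Finally we show that the order of an $n$-multimagic square can be taken exponential in $n$.
\end{abstract}

\section*{Introduction}
Some magic squares stay magic when all their entries are squared or cubed. Pfeffermann found one that survives squaring in 1891, and Tarry one that also survives cubing in 1905. By 2003 the work of Boyer, Viricel and Pan Fengchu had reached sixth powers (see \cite{DEE} for this history).

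By a {\em line} of an $m\times m$ matrix we mean a row, a column or one of the two diagonals. The matrix is {\em $n$-multimagic} if, for each $k=1,\dots,n$, the $k$-th powers of the entries have the same sum on all lines. It is {\em normal} if its entries are $1,2,\dots,m^2$ in some order.

Derksen, Eggermont and van den Essen \cite{DEE} proved that normal $n$-multimagic squares exist for all $n$. For $n\ge3$ and every prime $q\ge 2n-1$ they gave a formula for such a square of order $q^n$. Zhang, Chen and Lei \cite{ZCL} extended this to prime powers $q$, using strong double large sets of orthogonal arrays (see also \cite{ZC}). Flores \cite{Flores} reached much smaller orders by the circle method, but without normality.

The proofs in \cite{DEE} and \cite{ZCL} treat a line as a whole. They parametrize it by an affine map and use conditions on submatrices to show that the digits of its entries are evenly distributed. In this paper we only ever compare {\em two} cells, by means of the following criterion.
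\begin{quote}
{\em A normal square of order $q^n$ is $n$-multimagic if every move of a chess queen changes more than half of the $2n$ base-$q$ digits of the entry.}
\end{quote}
When the digits are values of polynomials, a digit that does not change is a root of their difference. So normality and the conditions on all four kinds of lines come from one count of roots. No matrices, minors or fibre counts are needed, and no power sum has to be evaluated.

It is the proof that we simplify. The squares themselves, with their multipliers $\pm2$, are those of \cite{DEE}, and so is the expansion of a power of an entry in its digits. The use of digits to obtain equal power sums goes back to Prouhet \cite{Prouhet}. Our pigeonhole step is the standard argument that a maximum distance separable code is an orthogonal array \cite{Singleton}, and polynomial values are used as by Bush \cite{Bush} and by Reed and Solomon \cite{RS}.

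Sections~\ref{prelim} and~\ref{constr} contain the whole proof and quote none of these results. Sections~\ref{gen} and~\ref{hyper} recover the other two existence theorems of \cite{DEE}, and section~\ref{orders} gives smaller orders for large $n$.

\section{Preliminaries}\label{prelim}
Fix integers $q\ge2$ and $\ell\ge n\ge1$. Each $x\in\{1,\dots,q^\ell\}$ has a unique expression
$$x=1+x_0+x_1q+\cdots+x_{\ell-1}q^{\ell-1},\qquad 0\le x_i<q.$$
We call $x_i$ the {\em digit} of $x$ in position $i$. Two numbers {\em agree} in a position if they have the same digit there.

\begin{lemma}\label{pigeon}
Let $S\subseteq\{1,\dots,q^\ell\}$ consist of $q^n$ numbers, any two of which agree in at most $n-1$ positions. Then for $1\le k\le n$ the sum $\sum_{x\in S}x^k$ depends only on $q,n,\ell$ and $k$.
\end{lemma}
{\bf Proof.} Multiply out $(1+\sum_i x_iq^i)^k$. Each term involves at most $n$ digits, so it is a function of the digits in some $n$ positions. In these positions the $q^n$ elements of $S$ show different strings of digits, hence they show every possible string exactly once. So the sum of the term over $S$ is its sum over all strings of length $n$, whatever $S$ is. \hfill$\square$

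\medskip\noindent
Now let $q$ be a prime with $q\ge\ell-1$. For $f\in\F_q[T]$ of degree less than $n$ put
$$f[i]=f(i)\quad(0\le i\le\ell-2),\qquad f[\ell-1]=\mbox{the coefficient of $T^{n-1}$ in $f$}.$$

\begin{lemma}\label{roots}
If $f\ne0$, then $f[i]=0$ for at most $n-1$ positions $i$.
\end{lemma}
{\bf Proof.} The points $0,\dots,\ell-2$ are distinct in $\F_q$, so at most $\deg f$ of them are roots. We have $\deg f\le n-1$, and $\deg f\le n-2$ if $f[\ell-1]=0$. \hfill$\square$

\section{A construction of $n$-multimagic squares}\label{constr}
Take $\ell=2n$ and number the rows and the columns from $0$ to $q^n-1$. If $a=\sum_{j<n}a_jq^j$ with $0\le a_j<q$, let $f_a=\sum_{j<n}a_jT^j\in\F_q[T]$. These polynomials are distinct, and
\begin{equation}\label{mirror}
f_a+f_{q^n-1-a}=-(1+T+\cdots+T^{n-1})\quad\mbox{for every }a.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$, let $q\ge5$ be a prime with $q\ge2n-1$, and let $t_0,\dots,t_{2n-1}\in\F_q$. Put in cell $(a,b)$ the number whose digits, read modulo $q$, are
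$$x_i=\left\{\begin{array}{ll}
(f_a+2f_b)[i]+t_i&\mbox{if }0\le i<n,\\[2pt]
(f_a-2f_b)[i]+t_i&\mbox{if }n\le i<2n.
\end{array}\right.$$
The result is a normal $n$-multimagic square of order $q^n$.
\end{theorem}
{\bf Proof.} Take two different cells $(a,b)$ and $(a',b')$. Then $u=f_a-f_{a'}$ and $v=f_b-f_{b'}$ are not both zero. The two entries agree in position $i$ exactly when $(u+2v)[i]=0$ (for $i<n$) or $(u-2v)[i]=0$ (for $i\ge n$).\\[4pt]
i) If the entries were equal, Lemma~\ref{roots} would give $u+2v=u-2v=0$, and so $u=v=0$. Hence the $q^{2n}$ entries are distinct and the square is normal.\\[4pt]
ii) If the cells lie on one line, then $(u,v)$ is $(0,h)$, $(h,0)$, $(h,h)$ or, by (\ref{mirror}), $(h,-h)$, with $h\ne0$. So each of $u+2v$ and $u-2v$ is $h$ times one of $\pm1,\pm2,3$, and these are nonzero in $\F_q$. The entries therefore agree only where $h[i]=0$, which by Lemma~\ref{roots} happens in at most $n-1$ positions. By Lemma~\ref{pigeon} all lines have the same sum of $k$-th powers for $1\le k\le n$. \hfill$\square$

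\medskip\noindent
So a normal $n$-multimagic square exists for every $n$. For $n\ge3$ the condition $q\ge5$ is automatic, and we have exactly the squares of \cite[Theorem 3.4]{DEE}.

The proof also works for a prime power $q=p^e\ge4$ with $q\ge 2n-1$. Identify a digit $s$ with the element of $\F_q$ whose coordinates in a fixed $\F_p$-basis are the base-$p$ digits of $s$. Then the left side of (\ref{mirror}) is still independent of $a$. Evaluate at any $2n-1$ distinct points, and replace $2$ and $-2$ by two distinct elements outside $\{0,1,-1\}$. This gives all the orders $q^n$ found in \cite{ZCL}, apart from the single case $n=2$, $q=3$.

\section{Generator matrices}\label{gen}
In \cite[Theorem 2.2]{DEE} the construction is stated for a finite commutative ring $R$ with $q$ elements. The criterion handles this version as well.

Let $N_0,\dots,N_{n-1}$ and $N'_0,\dots,N'_{2n-1}$ be bijections $R\to\{0,\dots,q-1\}$. Suppose that $c\in R^n$ satisfies $N_j(y)+N_j(c_j-y)=q-1$ for all $j$ and all $y\in R$. Give the label $a\in R^n$ to the row and the column with number $\sum_jN_j(a_j)q^j$.

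\begin{theorem}
Let $A,B\in\Mat_{2n,n}(R)$ and $t\in R^{2n}$. Assume that $(A\ B)$ is invertible and that $A$, $B$, $A+B$ and $A-B$ have only units as $n\times n$ minors. Then the square whose entry in cell $(a,b)$ has the digits $N'_i((Aa+Bb+t)_i)$ is normal and $n$-multimagic.
\end{theorem}
{\bf Proof.} If the labels of two cells differ by $(u,v)\ne0$, their entries agree exactly where $Au+Bv$ has a zero coordinate. This vector is nonzero, so the square is normal. The diagonals are $a=b$ and $a+b=c$. So for two cells on a line we have $Au+Bv=Ch$, with $h\ne0$ and $C\in\{A,B,A+B,A-B\}$. Any $n$ rows of $C$ form an invertible matrix, so $Ch$ has at most $n-1$ zero coordinates. Now apply Lemma~\ref{pigeon}. \hfill$\square$

\section{Multimagic cubes and hypercubes}\label{hyper}
A {\em line} of a $d$-dimensional hypercube of order $m$ is traced out as $y$ runs through $0,\dots,m-1$, when each coordinate is constant, $y$ or $m-1-y$, and not all are constant. The hypercube is {\em perfect $n$-multimagic} if all these lines have the same sum of $k$-th powers for each $k=1,\dots,n$. It is {\em normal} if its entries are $1,\dots,m^d$.

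In \cite[Theorem 4.7]{DEE} such hypercubes are obtained by searching for a point where a product of generic minors does not vanish. Here we can write them down.

\begin{theorem}
Let $d\ge2$ and $n\ge1$, and let $q$ be a prime with $q>2^d$ and $q\ge dn-1$. Then there is a normal perfect $n$-multimagic $d$-dimensional hypercube of order $q^n$.
\end{theorem}
{\bf Proof.} Take $\ell=dn$. For the cell $(a_0,\dots,a_{d-1})$ put
$$F_0=\sum_{j=0}^{d-1}2^jf_{a_j},\qquad F_s=F_0-2^{s+1}f_{a_s}\quad(1\le s<d),$$
and let its entry have the digit $F_s[i]$ in position $i$ for $sn\le i<(s+1)n$. Given two different cells, let $u_j$ be the difference of their polynomials $f_{a_j}$ and $G_s$ the difference of their polynomials $F_s$.\\[4pt]
i) If the entries were equal, all $G_s$ would vanish by Lemma~\ref{roots}. Then $2^{s+1}u_s=G_0-G_s=0$ for $s\ge1$, and hence also $u_0=G_0=0$. This is impossible, so the hypercube is normal.\\[4pt]
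ii) If the cells lie on one line, then by (\ref{mirror}) we have $u_j=\delta_jh$, with $h\ne0$ and $\delta_j\in\{-1,0,1\}$ not all zero. So $G_s=(\sum_j\pm\delta_j2^j)h$. The integer in brackets is nonzero, because its largest term outweighs the others together, and its absolute value is less than $2^d<q$. So the entries agree only where $h[i]=0$, and Lemmas~\ref{roots} and~\ref{pigeon} finish the proof. \hfill$\square$

\section{Orders}\label{orders}
If we do not ask for a formula, the polynomials can be replaced by a random choice, as in the Gilbert--Varshamov bound for linear codes \cite{Varshamov}. A deterministic sufficient condition of the kind used below appears in \cite{ZCL}. We have not seen the resulting bound in the literature.

\begin{theorem}
For every $r\ge5n+3$ there is a normal $n$-multimagic square of order $2^r$.
\end{theorem}
{\bf Proof.} Write the row and column numbers in binary, so that the cells $(a,b)$ form the space $\F_2^{2r}$. Every line is a coset of one of the three subspaces $a=0$, $b=0$ and $a=b$. Choose an invertible $2r\times2r$ matrix $X$ over $\F_2$ uniformly at random, and give cell $(a,b)$ the digits $X{a\choose b}$. This square is normal.

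Each digit is a linear form on $\F_2^{2r}$. The sum of a given nonempty set of these forms is uniformly distributed among the nonzero forms. So it vanishes on a given one of the three subspaces with probability $(2^r-1)/(2^{2r}-1)<2^{-r}$. The probability that this happens for some subspace and some set of at most $n$ digits is less than
$$3\cdot2^{-r}\sum_{j\le n}{2r\choose j}\le3\cdot2^{-r}\,8^n\left(\frac98\right)^{2r}=3\cdot8^n\left(\frac{81}{128}\right)^r<1,$$
since $(128/81)^5>8$ and $(128/81)^3>3$.

So for some $X$ any $n$ digits are linearly independent on each of the three subspaces. Every line then shows each string exactly $2^{r-n}$ times in any $n$ positions. As in the proof of Lemma~\ref{pigeon}, each term in the expansion of $x^k$, $k\le n$, has the same sum on all lines. \hfill$\square$

\medskip\noindent
The order $8\cdot32^n$ obtained in this way is smaller than $(2n-1)^n$ for all $n\ge19$.

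\section{An example}
Take $n=2$, $q=5$ and all $t_i=0$ in Theorem~\ref{main}. In the top row, the entry in column $b_0+5b_1$ has the digits $2b_0$, $2(b_0+b_1)$, $-2(b_0+2b_1)$, $-2b_1$ modulo $5$. This row, written five entries at a time, is
$$\begin{array}{rrrrr}
1&88&50&107&69\\
411&498&435&392&454\\
196&133&220&152&239\\
581&543&605&562&524\\
366&303&265&347&284
\end{array}$$
Any two of these numbers agree in at most one position. For instance, $88$ and $498$ have the digits $(2,2,3,0)$ and $(2,4,4,3)$. The row has sum $7825$ and sum of squares $3263025$, which are $1/25$ of the corresponding sums over $1,\dots,625$.

\end{document}
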